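\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{On the residual nilpotence of one-relator groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-abelian free group of finite rank, let $w\in F$ be a word that is not a proper power, and let $G_n=F/\ncl{w^n}$. We prove that, for all but finitely many $n$, the group $G_n$ is residually a finite metanilpotent group and is residually nilpotent if and only if $n$ is a prime power. We also treat every exponent $q>1$ that is a power of a prime $p$, under a condition on $w$ that holds, for example, whenever $p>|w|$. In this case the largest residually $p$-finite quotient of $G_q$ is again a one-relator group with torsion, and $G_q$ is residually nilpotent if and only if there is no shorter word $v$ such that $w$ has order $q$ in $F/\ncl{v^q}$. This criterion can be checked by an algorithm. For large exponents, we prove residual $p$-finiteness for any finite number of relators.
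\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Given a class of groups $\mathcal C$, a group is called \emph{residually a $\mathcal C$-group} if its homomorphisms onto groups from $\mathcal C$ separate its elements. When $\mathcal C$ consists of the finite $p$-groups, we speak of \emph{residual $p$-finiteness}. A finitely generated group is residually nilpotent if and only if it is residually a finite nilpotent group \cite{Gru}.

Sokolov \cite{Sok} studies the residual nilpotence of generalized free products by reducing it to residual $p$-finiteness. His theorems have two kinds of conclusions: the group is residually a finite nilpotent group, or it is residually an extension of a finite $p$-group by a finite nilpotent group. The amalgamated subgroup in these theorems is nilpotent. Magnus's method builds one-relator groups from generalized free products and HNN-extensions over free subgroups of arbitrary rank, so these groups are in general not covered. In this article we obtain conclusions of both kinds for one-relator groups with torsion.

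The question of which one-relator groups are residually nilpotent or residually $p$-finite goes back at least to Baumslag \cite{B71} and Gildenhuys \cite{Gil}, and it was raised again by Linton \cite{Lin}. The known answers concern relators of special shapes. There are results on

-- the families of relators considered in \cite{Gil,KM};

-- one-relator groups with non-trivial center \cite{McC} and Baumslag--Solitar groups \cite{Mol};

-- free products of two free groups with a cyclic amalgamation \cite{Aza,Lab,JM};

-- groups defined by certain basic commutators \cite{BM}.

For arbitrary relators, the closest results are the following two.

-- Wise \cite{Wise} proved Baumslag's conjecture \cite{B67} that one-relator groups with torsion are residually finite. He showed that they are virtually special, so each has a residually torsion-free nilpotent subgroup of finite index. This does not control the finite quotient and gives neither the residual nilpotence nor the residual solvability of the group itself.

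-- Linton \cite{Lin} proved that the largest residually rationally solvable quotient of a one-relator group is a one-relator group. He deduced that $F/\ncl{w^n}$ is residually solvable whenever $F/\ncl{w}$ is residually rationally solvable. His theorem is the model for Theorem~\ref{t1} below.

Our approach is to study the image of the group in its pro-$p$ completion. The cycle space of the Cayley graph of this image has small von Neumann dimension, and we show that this forces the image to have a presentation of a very special form. Estimates of this type for presentations by high powers are known \cite{PT,Osin,SP}, and the influence of short cycles on the dimension was noticed in \cite{Pic}. The use of dimensions of modules to prove that a map to a pro-$p$ group is injective is due to Jaikin-Zapirain \cite{JZ}; see also \cite{JM}. The descent through infinite cyclic covers in Section~\ref{s7} follows Magnus and Howie \cite{How}. Cube complexes are not used.

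Throughout the paper, $F$ is a free group of finite rank at least $2$ with a fixed basis, $|u|$ is the length of a word $u$, and $\ncl{S}$ is the normal closure of $S$ in $F$. We fix a non-empty cyclically reduced word $w$ that is not a proper power and put
$$G_n=F/\ncl{w^n}.$$
Every non-cyclic finitely generated one-relator group with torsion has this form with $n>1$. As in \cite{Sok}, $\mathcal F_p$ is the class of finite $p$-groups, $\mathcal{FN}_{\mathfrak P}$ is the class of finite nilpotent $\mathfrak P$-groups for a set of primes $\mathfrak P$, and $\mathcal F_p\cdot\mathcal{FN}_{\mathfrak P}$ is the class of extensions of an $\mathcal F_p$-group by an $\mathcal{FN}_{\mathfrak P}$-group.

\section{New results}\label{s2}

We say that the word $w$ and a prime $p$ \emph{satisfy Condition $(*)$} if $F$ has a normal subgroup $R$ such that

$(\mathfrak{i})$ $F/R$ is a torsion-free nilpotent group;

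$(\mathfrak{ii})$ $w\in R$ and $w\notin R^p[R,R]$.

The group $R/[R,R]$ is the group of integral cycles of the Cayley graph of $F/R$. Thus $(\mathfrak{ii})$ says that $w$ labels a closed path in this graph, and that the algebraic number of times this path crosses some edge is not divisible by $p$. Taking $R=F$, we see that $(*)$ holds if the exponent sum of some letter in $w$ is prime to $p$. If $R$ is the last term of the lower central series of $F$ that contains $w$, then $F/R$ is torsion-free and $w\notin[R,R]$. Hence \emph{$(*)$ holds for every $w$ and every $p>|w|$}.

\begin{theorem}\label{t1}
Suppose that $w$ and $p$ satisfy $(*)$ and that $q>1$ is a power of $p$. Then the following statements hold.

\textup{1.} The largest residually $p$-finite quotient of $G_q$ is $F/\ncl{v^q}$, where either $v=w$ or $v$ is a cyclically reduced word shorter than $w$. The element $w$ has order $q$ in this quotient.

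\textup{2.} The following are equivalent:

\quad$(\alpha)$ $G_q$ is residually nilpotent;

\quad$(\beta)$ $G_q$ is residually $p$-finite;

\quad$(\gamma)$ there is no word $v$ with $|v|<|w|$ such that $w$ has order $q$ in $F/\ncl{v^q}$.
\end{theorem}

If $n>1$ is not a prime power, then $G_n$ is never residually nilpotent (Proposition~\ref{p51}). So the restriction on $q$ loses nothing.

\begin{corollary}\label{c1}
Under the assumptions of Theorem~\textup{\ref{t1}}, the following statements hold.

\textup{1.} There is an algorithm that, given $w$ and $q$, decides whether $G_q$ is residually nilpotent.

\textup{2.} If $q\geqslant|w|$, then $G_q$ is residually $p$-finite.

In particular, for any $w$, any prime $p>|w|$, and any $k\geqslant1$, the group $G_{p^k}$ is residually $p$-finite.
\end{corollary}

For large exponents, Condition $(*)$ is not needed and several relators are allowed.

\begin{theorem}\label{t2}
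Suppose that $w_1,\ldots,w_m$ are non-empty cyclically reduced words, none of them is a proper power, and $w_i$ is not conjugate to $w_j^{\pm1}$ for $i\ne j$. Let $\ell=\sum|w_i|$ and $G=F/\ncl{w_1^{n_1},\ldots,w_m^{n_m}}$. Then the following statements hold.

\textup{1.} Let $\sum 1/n_i<1/(24\ell^3)$, and let $U$ be a normal subgroup of finite index in $G$ such that each $w_i$ has order $n_i$ in $G/U$. Then $U$ is residually $p$-finite for every prime $p$.

\textup{2.} For every prime $p$, the group $G$ is residually $p$-finite whenever all the $n_i$ are sufficiently large powers of $p$.
\end{theorem}

\begin{corollary}\label{c2}
Suppose that $n>24|w|^3$ and $\mathfrak P$ is the set of prime divisors of $n$. Then the following statements hold.

\textup{1.} The group $G_n$ is residually an $\mathcal F_p\cdot\mathcal{FN}_{\mathfrak P}$-group for each prime $p$. In particular, it is residually a finite metanilpotent $\mathfrak P$-group.

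\textup{2.} The group $G_n$ is residually nilpotent if and only if $n$ is a prime power.
\end{corollary}

\begin{example}
Let $q>1$ be a power of $p$ and $w=ab^{-1}a^qb$. The exponent sum of $a$ is prime to $p$, so $(*)$ holds. Since $w=a$ in $F/\ncl{a^q}$, the group $G_q$ is not residually nilpotent. Here $|w|=q+3$, so the bound in Corollary~\ref{c1} is optimal up to an additive constant.
\end{example}

\begin{example}
Let $w=a^{-2}(t^{-1}a^{-1}t)a(t^{-1}at)$. All finite quotients of $G_1$ are cyclic \cite{B69}. Since $|w|=9$ and the exponent sum of $a$ is $-1$, the group $G_q$ is residually nilpotent for every prime power $q\geqslant9$. The group $G_2$ is not, because $w$ is conjugate to $a$ in $F/\ncl{a^2}$.
\end{example}

Among one-relator groups with torsion, these results leave the residual nilpotence of $G_n$ undecided only when $n$ is a power of a prime $p$, Condition $(*)$ fails for $p$, and $n\leqslant24|w|^3$. For each $w$ there are finitely many such $n$. We do not know the answer in these cases, and we make no claim about the torsion-free groups $G_1$.

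\section{Some auxiliary statements}\label{s3}

\begin{proposition}\label{p31}
Let $u$ be a non-empty cyclically reduced word and $n>1$.

\textup{1.} One-relator groups have solvable word problem. If two elements of $F$ have the same normal closure, then one is conjugate to the other or to its inverse \textup{\cite{LS}}.

\textup{2.} If $u$ is not a proper power, then it has order $n$ in $F/\ncl{u^n}$, and every element of finite order of this group is conjugate to a power of $u$ \textup{\cite[Theorem~IV.5.2]{LS}}.

\textup{3.} The centralizer of a non-trivial element of $F/\ncl{u^n}$ is cyclic. A non-empty reduced word from $\ncl{u^n}$ contains a subword of $u^{\pm n}$ of length greater than $(n-1)|u|$ \textup{\cite{New}}.
\end{proposition}

\begin{proposition}\label{p32}
\textup{\cite{FW}} A word of length at least $a+b-1$ that has periods $a$ and $b$ also has period $\gcd(a,b)$.
\end{proposition}

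\begin{proposition}\label{p33}
If $\mathfrak P$ is the set of prime divisors of $n>1$, then $F$ has an $\mathcal{FN}_{\mathfrak P}$-quotient in which $w$ has order $n$.
\end{proposition}

\begin{proof}
Taking a subdirect product, we may assume that $n=p^k$. The Magnus embedding of $F$ in the ring of non-commutative power series over $\FF_p$ sends $w$ to $1+\omega$, where $\omega$ has some lowest degree $d\geqslant1$. Then $w^{p^j}$ is sent to $1+\omega^{p^j}$, and $\omega^{p^j}$ has lowest degree $dp^j$. It remains to discard all terms of degree greater than $dp^{k-1}$.
\end{proof}

Let a countable group $H$ act freely on a set $\Sigma$ with finitely many orbits. By a \emph{module} we mean a closed $H$-invariant subspace $V$ of the complex Hilbert space $\ell^2(\Sigma)$. Its \emph{dimension} is
$$\dim_HV=\sum_e\langle P_Ve,e\rangle,$$
where $P_V$ is the orthogonal projection onto $V$ and $e$ runs over representatives of the orbits. We use the following standard properties \cite[Section~1.1]{Luck}. The dimension is monotone, is continuous along increasing unions, and vanishes only on the zero module. For a bounded equivariant map, the dimensions of the kernel and of the closure of the image add up to the dimension of the domain. The dimension is preserved by induction from a subgroup and is multiplied by the index under restriction to a subgroup of finite index.

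For $A\subseteq\Sigma$, let $\pr_A$ be the restriction of functions to $A$. If $A$ is invariant and $V$ is a module, then $\pr_AV$ always denotes the \emph{closure} of the image. A \emph{finite chain} is a finitely supported function $\Sigma\to\mathbb Q$. The \emph{span} of a set of finite chains is the smallest module containing it.

\begin{proposition}\label{p34}
\textup{(L\"uck approximation \cite[Chapter~13]{Luck})} Let $H_1\geqslant H_2\geqslant\ldots$ be normal subgroups of finite index in $H$ with trivial intersection. Let $V$ be the span of finitely many finite chains, and let $r_j$ be the dimension of the linear hull of the images of all their translates in $\mathbb Q[H_j\backslash\Sigma]$. Then $\dim_HV=\lim r_j/[H:H_j]$.
\end{proposition}

Let us call $H$ \emph{$q$-integral} if the span of any set of finite chains has dimension in $\frac1q\ZZ$. It suffices to check finite sets, and the property passes to subgroups.

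\begin{proposition}\label{p35}
\textup{1.} Residually torsion-free nilpotent groups, and in particular free groups, are $1$-integral.

\textup{2.} Suppose that $K\trianglelefteq L\trianglelefteq\Gamma$, $K$ is residually torsion-free nilpotent, $[L:K]=q$, $L$ contains an element of order $q$, and $\Gamma/L$ is torsion-free nilpotent. Then $\Gamma$ is $q$-integral.
\end{proposition}

\begin{proof}
Statement 1 is due to Schick \cite{Sch}; see also \cite[Corollary~3.3]{LiS}. In Statement 2, the group $L$ is $q$-integral by the formula for restriction. The orders of the finite subgroups of $L$ and of $\Gamma$ have least common multiple $q$. So $L$ satisfies the strong Atiyah conjecture over $\mathbb Q$. By \cite[Corollary~2.7]{LiS}, this conjecture passes to extensions with a torsion-free elementary amenable quotient, which gives the claim.
\end{proof}

\section{Some properties of cycle spaces}\label{s4}

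Edges of Cayley graphs are oriented by their labels, and groups act on the left. A path determines a finite chain on the set of edges, which we denote by the same letter. A \emph{cycle} is a finite chain with zero boundary, and a \emph{simple cycle} is an embedded circle. For a graph $Y$ with edge set $EY$, let $\cZ(Y)$ be the closure in $\ell^2(EY)$ of the complex linear hull of the cycles. The orthogonal complement of $\cZ(Y)$ consists of the square-summable coboundaries $d\psi$ of functions $\psi$ on the vertices.

Let $G=F/\ncl{w_1^{n_1},\ldots,w_m^{n_m}}$, and let $Q$ be a quotient of $G$ in which each $w_i$ has order $n_i$. A \emph{cell} of the Cayley graph of $Q$ is a closed path labeled $w_i^{n_i}$, taken up to a shift by a whole number of periods. The cells correspond to the cosets in $\bigsqcup_i Q/\langle w_i\rangle$.

\begin{proposition}\label{p41}
Suppose that $U$ is a normal subgroup of finite index in $G$, each $w_i$ has order $n_i$ in $G/U$, and $p$ is a prime. Let $D$ be the intersection of all normal subgroups of $p$-power index of $U$, and let $X$ be the Cayley graph of $\Gamma=G/D$. Then $\dim_\Gamma\cZ(X)\leqslant\sum1/n_i$.
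\end{proposition}

\begin{proof}
Let $U'\leqslant U$ be normal in $G$ and of $p$-power index in $U$. Let $X'$ be the Cayley graph of $Q=G/U'$, and let $C\leqslant H_1(X';\ZZ)$ be generated by its $|Q|\sum1/n_i$ cells. Then $H_1(X';\ZZ)/C=U'/[U',U']$. A closed path in $X$ gives an element of $D$, whose class in $U'/[U',U']$ lies in every subgroup of $p$-power index and hence has finite order. So all cycles of $X$ project into $C\otimes\mathbb Q$. The subgroups $U'$ contain a descending chain with intersection $D$. It remains to apply Proposition~\ref{p34} to each finite set of cycles of $X$.
\end{proof}

\begin{proposition}\label{p42}
Suppose that $\Sigma=A_1\sqcup A_2\sqcup A_3$, the sets $A_i$ are invariant, and $V\subseteq\ell^2(\Sigma)$ is a module. Then
$$(\pr_{A_2\cup A_3}V)\cap\ell^2(A_2)=\pr_{A_2}\big(V\cap\ell^2(A_1\cup A_2)\big).$$
\end{proposition}

\begin{proof}
The right-hand side is contained in the left-hand side, and both have dimension $\dim_H\pr_{A_2\cup A_3}V-\dim_H\pr_{A_3}V$.
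\end{proof}

Now let $\chi\colon H\to\ZZ$ be surjective, $N=\ker\chi$, and $\chi(t)=1$. If $H$ has $r$ orbits on $\Sigma$, we can number the $N$-orbits as $O_i$, $i\in\ZZ$, so that $tO_i=O_{i+r}$. For an interval $I\subseteq\ZZ$, put $O_I=\bigcup_{i\in I}O_i$, and abbreviate $\pr_{O_i}$ and $\pr_{O_I}$ to $\pr_i$ and $\pr_I$. For a module $V$, put $V_I=V\cap\ell^2(O_I)$. The \emph{top space} $T_i$ and the \emph{bottom space} $B_i$ of $V$ are the closures of
$$\bigcup_{s\geqslant0}\pr_iV_{[i-s,i]}\quad\text{and}\quad\bigcup_{s\geqslant0}\pr_iV_{[i,i+s]},$$
respectively. They are $N$-modules, $tT_i=T_{i+r}$, and $tB_i=B_{i+r}$.

\begin{proposition}\label{p43}
We have $\sum_{i=1}^r\dim_NT_i\leqslant\dim_HV$, and the same holds for the bottom spaces.
\end{proposition}

\begin{proof}
Fix $s$ and put $d_i=\dim_N\pr_iV_{[i-s,i]}$. This number depends only on $i$ modulo $r$. The projection onto $V_{[1,kr]}$ is dominated by $P_V$, so
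$$k\dim_HV\geqslant\dim_NV_{[1,kr]}=\sum_{i=1}^{kr}\dim_N\pr_iV_{[1,i]}\geqslant\sum_{i=s+1}^{kr}d_i.$$
Divide by $k$, let $k\to\infty$, and then let $s\to\infty$. The case of bottom spaces is symmetric.
\end{proof}

\section{Necessary conditions for the residual nilpotence}\label{s5}

\begin{proposition}\label{p51}
If $n>1$ and $G_n$ is residually nilpotent, then $n$ is a power of a prime $p$ and $G_n$ is residually $p$-finite.
\end{proposition}

\begin{proof}
Let $p$ divide $n$, let $x=w^{n/p}$, and let $D$ be the intersection of the normal subgroups of $p$-power index of $G_n$. In a finite nilpotent quotient, $x$ lies in the Sylow $p$-subgroup and $D$ lies in the product of the other Sylow subgroups. Hence $D$ centralizes $x$ in $G_n$. By Proposition~\ref{p31}, the centralizer of every non-trivial element of finite order is finite. So $D$ is finite. A non-trivial element of $D$ would then have a centralizer that is both finite and of finite index, whereas $G_n$ maps onto $\ZZ$. Thus $D=1$, and the order $n$ of $w$ is a power of $p$.
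\end{proof}

\begin{proposition}\label{p52}
Suppose that $q>1$ is a power of $p$, $|v|<|w|$, and $w$ has order $q$ in $F/\ncl{v^q}$. Then $G_q$ is not residually $p$-finite.
\end{proposition}

\begin{proof}
Let $M=\ncl{v^q}$. Applying Proposition~\ref{p31} to the root of $v$, we can write $w=g^{-1}v^jgy$, where $p\nmid j$ and $y\in M$. Modulo $M^p[M,F]$, the subgroup $M$ is central and has exponent dividing $p$. Therefore $w^q\equiv v^{jq}$, and $M=\ncl{w^q}M^p[M,F]$. It follows that $M$ has trivial image in every finite $p$-quotient of $G_q$. But $M\ne\ncl{w^q}$ by Proposition~\ref{p31}, because $v^q$ is not conjugate to $w^{\pm q}$.
\end{proof}

\section{The largest residually $p$-finite quotient}\label{s6}

Let $q>1$ be a power of $p$. We say that a finitely generated group $\Gamma$ is \emph{of type $q$} if it is residually $p$-finite and has subgroups $K\trianglelefteq L\trianglelefteq\Gamma$ with the properties listed in Statement~2 of Proposition~\ref{p35}. Such a group is $q$-integral, and its finite subgroups have order at most $q$.

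\begin{proposition}\label{p61}
If $w$ and $p$ satisfy $(*)$, then the largest residually $p$-finite quotient $\Gamma$ of $G_q$ is of type $q$, and $w$ has order $q$ in $\Gamma$.
\end{proposition}

\begin{proof}
We use standard facts on free pro-$p$ groups and free pro-$p$ products from \cite{RZ}. Let $R$ be the subgroup from $(*)$ and $\Lambda=F/R$. Let $\widehat F$, $\widehat\Lambda$, and $\widehat G$ be the pro-$p$ completions of $F$, $\Lambda$, and $G_q$, so that $\Gamma$ is the image of $G_q$ in $\widehat G$. The kernel $\widehat R$ of $\widehat F\to\widehat\Lambda$ is a free pro-$p$ group. The group $\Lambda$ embeds in $\widehat\Lambda$, and $\widehat\Lambda$ is a torsion-free $p$-adic analytic group. Hence $\FF_p[[\widehat\Lambda]]$ has no zero divisors \cite[Theorem~C]{AB}.

The Fox derivatives define an $\FF_p[[\widehat\Lambda]]$-linear map from the Frattini quotient $\widehat R/\Phi(\widehat R)$ to a free $\FF_p[[\widehat\Lambda]]$-module. By $(\mathfrak{ii})$, the image of $w$ is non-zero. Consequently, the map
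$$\FF_p[[\widehat\Lambda]]\to\widehat R/\Phi(\widehat R),\qquad u\mapsto u\cdot w,$$
is injective. Its image has a closed complement as a vector space over $\FF_p$.

Choose a continuous section $s\colon\widehat\Lambda\to\widehat F$ with $s(1)=1$, and put $w_g=s(g)ws(g)^{-1}$. Let $F_1$ be the free pro-$p$ group on the profinite space $\widehat\Lambda$. The rule $g\mapsto w_g$ defines a homomorphism $F_1\to\widehat R$. Choose a free pro-$p$ group $F_2$ with a homomorphism to $\widehat R$ that maps $F_2/\Phi(F_2)$ isomorphically onto the complement above. The resulting map $F_1\amalg F_2\to\widehat R$ is an isomorphism on Frattini quotients. Since $\widehat R$ is free, it is an isomorphism.

Each conjugate of $w^q$ in $\widehat F$ is conjugate in $\widehat R$ to some $w_g^q$. So the image $\widehat L$ of $\widehat R$ in $\widehat G$ is obtained from $F_1\amalg F_2$ by imposing the relations $w_g^q=1$. It is therefore an inverse limit of groups of the form
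$$\ZZ/q\amalg\ldots\amalg\ZZ/q\amalg F_3,$$
where the number of factors is finite and $F_3$ is a finitely generated free quotient of $F_2$. Define $\lambda\colon\widehat L\to\ZZ/q$ by sending every $w_g$ to $1$ and $F_2$ to $0$. This map factors through each of the displayed groups and is injective on its finite factors. By the Kurosh theorem for open subgroups, its kernel in each of them is a free pro-$p$ group. So $\ker\lambda$ is an inverse limit of finitely generated free pro-$p$ groups and is residually torsion-free nilpotent as an abstract group.

Put $L=\Gamma\cap\widehat L$ and $K=\Gamma\cap\ker\lambda$. Then $\Gamma/L\cong\Lambda$. Since $w\in L$ and $\lambda(w)=1$, the index $[L:K]$ and the order of $w$ are both equal to $q$.
\end{proof}

\section{Descent through cyclic covers}\label{s7}

In this section, $\Gamma$ is a quotient of $F$ of type $q$, the subgroups $K$ and $L$ are as above, and $X$ is the Cayley graph of $\Gamma$. Call $(H,Y,O)$ a \emph{triple} if

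-- $H\leqslant\Gamma$, $Y$ is a connected $H$-invariant subgraph of $X$, and $H\backslash Y$ is finite;

-- $\dim_H\cZ(Y)\leqslant1/q$;

-- $O$ is an $H$-orbit of edges of $Y$, and the module $V(O)=\pr_O\cZ(Y)$ is non-zero.

The group $H$ is then finitely generated. By $q$-integrality, $\dim_HV(O)=\dim_H\cZ(Y)=1/q$. Hence \emph{$\pr_O$ is injective on $\cZ(Y)$}. In particular, deleting the edges of $O$ from $Y$ leaves a forest.

Fix a triple and an epimorphism $\chi\colon H\to\ZZ$. We use the notation introduced before Proposition~\ref{p43}, with $\Sigma=EY$. Let $Y_I$ be the subgraph with all the vertices of $Y$ and with edge set $O_I$. Choose a shortest interval $J=[a,b]$ such that $Y_J$ contains a simple cycle. Every such cycle meets both $O_a$ and $O_b$.

\begin{proposition}\label{p71}
We have $\dim_N\cZ(Y_J)\leqslant1/q$.
\end{proposition}

\begin{proof}
Let $T_i$ and $B_i$ be the top and bottom spaces of $\cZ(Y)$. Their dimensions are at most $1/q$ by Proposition~\ref{p43}. Since $\pr_b\cZ(Y_J)\subseteq T_b$, it suffices to show that $\pr_b$ is injective on $\cZ(Y_J)$. Suppose that it is not. Then $a<b$.

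Let $d<b$ be the least number for which $W=\cZ(Y_J)\cap\ell^2(O_{[a,d]})$ is non-zero. The map $\pr_d$ is injective on $W$, and
$$\dim_NW=\dim_N\cZ(Y_J)-\dim_N\pr_{(d,b]}\cZ(Y_J)\in\tfrac1q\ZZ.$$
So $\dim_NT_d\geqslant1/q$. Also $\dim_NT_b\geqslant1/q$, since $T_b$ contains a non-zero finite chain. Proposition~\ref{p43} now gives $b=d+kr$ for some $k\geqslant1$, and
\begin{equation}\label{e1}
T_b=\pr_b(t^kW).
\end{equation}

Put $Z=Y_{[a,b+kr]}$. The module $t^kW$ lies in $\cZ(Z)$ and is supported in $O_{(a,b]}$. Let $\cD$ be the space of functions $\psi$ on the vertices such that $d\psi$ is square-summable on $EZ$ and vanishes on $O_{(a,b)}$. Each such $d\psi$ is orthogonal to $\cZ(Z)$. So \eqref{e1} gives
\begin{equation}\label{e2}
T_b\perp d\psi\quad\text{for all }\psi\in\cD.
\end{equation}

Call two vertices \emph{equivalent} if no function from $\cD$ separates them. The space $\cD$ is closed under composition with Lipschitz functions, and its bounded elements form an algebra. Hence, given a vertex and finitely many vertices not equivalent to it, some $\psi\in\cD$ equals $1$ at the former and $0$ at the latter.

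Let $\gamma$ be a path in $Y_J$ with equivalent endpoints. Then $\gamma\perp d\psi$ for all $\psi\in\cD$, which means that $\gamma$ lies in the closure of $\cZ(Z)+\ell^2(O_{(a,b)})$. Apply $\pr_a$ and $\pr_{[b,b+kr]}$, using Proposition~\ref{p42} in the second case. We obtain
\begin{equation}\label{e3}
\pr_a\gamma\in B_a,\qquad\pr_b\gamma\in T_b.
\end{equation}

Take a simple cycle in $Y_J$ and cut it into consecutive paths $\gamma_1,\ldots,\gamma_{2s}$. We do this so that the paths with odd indices meet $O_b$ but not $O_a$, and those with even indices meet $O_a$ but not $O_b$. Let $\gamma_i$ go from $x_{i-1}$ to $x_i$, so that $x_0=x_{2s}$. Choose $i<j$ with $x_i$ equivalent to $x_j$ and $j-i$ minimal. Put $\gamma=\gamma_{i+1}\ldots\gamma_j$.

Suppose that $j-i\geqslant2$. By minimality, some $\psi\in\cD$ equals $1$ at $x_{i+1}$ and $0$ at $x_i,x_{i+2},\ldots,x_j$. The pairing of $\pr_b\gamma$ with $d\psi$ is the sum of the increments of $\psi$ along those parts of $\gamma$ that have odd indices. Exactly one of $\gamma_{i+1}$ and $\gamma_{i+2}$ has an odd index, so this sum is $\pm1$. This contradicts \eqref{e2} and \eqref{e3}.

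Thus $\gamma=\gamma_j$. If $j$ is odd, then $\gamma$ lies in a component of $Y_{(a,b]}$, which is a tree by the choice of $J$. The stabilizer of this tree in $N$ acts freely on it and is therefore a free group. The non-zero finite chain $\pr_b\gamma$ is supported in a single orbit of this free group. By Proposition~\ref{p35}, its $N$-span has dimension at least $1$. But this span lies in $T_b$, whose dimension is at most $1/q<1$. If $j$ is even, the same argument applies to $\pr_a\gamma\in B_a$.
\end{proof}

Let $Y'$ be a component of $Y_J$ containing a simple cycle, and let $H'$ be its stabilizer in $N$. Every component of $Y_J$ that contains a simple cycle meets $O_b$ and is therefore an $N$-translate of $Y'$. So $\cZ(Y_J)$ is induced from $\cZ(Y')$, and $\dim_{H'}\cZ(Y')\leqslant1/q$. Since $\pr_O$ is injective on $\cZ(Y)$, there is a largest $j$ such that $O_j\subseteq O$ and $\pr_j\cZ(Y_J)\ne0$. Put $O'=O_j\cap EY'$. Then $(H',Y',O')$ is a triple with $H'\leqslant\ker\chi$.

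We call this triple and all its $H$-translates \emph{children} of $(H,Y,O)$. A \emph{descendant} is obtained by passing to a child finitely many times, possibly zero.

\begin{proposition}\label{p72}
Let $(H',Y',O')$ be a descendant of $(H,Y,O)$. For every non-zero finite chain $y\in V(O)$, there is $h\in H$ such that $\pr_{O'}(hy)$ is a non-zero element of $V(O')$.
\end{proposition}

\begin{proof}
It suffices to treat the child constructed above. The $N$-orbits in $O$ are the sets $t^sO_j$, $s\in\ZZ$. Let $T$ be the top space of $V(O)$ at $O_j$. By Proposition~\ref{p43}, $\dim_NT\leqslant1/q$. By the choice of $j$, the space $T$ contains $\pr_j\cZ(Y_J)$, which has dimension at least $1/q$. So $T=\pr_j\cZ(Y_J)$, and this is the orthogonal sum of the $N$-translates of $V(O')$.

Translate $y$ by a power of $t$ so that $O_j$ is the highest $N$-orbit meeting its support. Then $0\ne\pr_jy\in T$. A further translation by an element of $N$ gives the result.
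\end{proof}

\begin{proposition}\label{p73}
If $(H,Y,O)$ is a triple and $H\leqslant L$, then the torsion subgroup of $H/[H,H]$ is cyclic.
\end{proposition}

\begin{proof}
The group $H/[H,H]$ is the quotient of the free abelian group $H_1(H\backslash Y;\ZZ)$ by the image of $H_1(Y;\ZZ)$. We show that this image has rank at most $1$.

The subgroup $H_0=H\cap K$ has index at most $q$ in $H$, so $\dim_{H_0}\cZ(Y)\leqslant1$. Suppose that two integral cycles of $Y$ have linearly independent images in $H\backslash Y$. Their images in $H_0\backslash Y$ are then also independent, and they remain so modulo some prime $l$. Let $Q$ be a finite $l$-quotient of $H_0$. The ring $\FF_lQ$ is local, so the $2|Q|$ translates of the two cycles in the corresponding cover of $H_0\backslash Y$ are independent modulo $l$, and hence over $\mathbb Q$. The finitely generated group $H_0$ is residually torsion-free nilpotent and therefore residually $l$-finite \cite{Gru}. Proposition~\ref{p34} gives $\dim_{H_0}\cZ(Y)\geqslant2$, a contradiction.
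\end{proof}

\begin{proposition}\label{p74}
Every triple has a descendant $(H,Y,O)$ with the following property. There are an edge $e\in O$ and a subgroup $E\leqslant H$ of order $q$ such that each element of $V(O)$ is constant on each of the sets $hEe$, $h\in H$.
\end{proposition}

\begin{proof}
Among all descendants $(H,Y,O)$ and all non-zero finite chains $z\in V(O)$, choose a pair with $|\supp z|$ minimal. Fix $e\in\supp z$, and let $S$ be the subgroup generated by all $g$ with $ge\in\supp z$. Call a further descendant $(H',Y',O')$ \emph{admissible} if $z\in V(O')$. In this case $S\leqslant H'$. By Proposition~\ref{p72} and minimality, for every admissible triple and every epimorphism $\chi$ of its group onto $\ZZ$, there is an admissible child whose group lies in $\ker\chi$.

We first show that $S$ is abelian. A non-trivial subgroup of $\Gamma/L$ maps onto $\ZZ$, and passing to the kernel lowers the Hirsch length. So there are admissible triples whose group lies in $L$. Let $\theta$ be a homomorphism of $\Gamma$ onto a finite $p$-group. Among these triples, choose one whose group $H'$ has $|\theta(H')|$ minimal. Use in turn the homomorphisms $H'\to\ZZ$ that are still non-trivial on the current group. After finitely many steps we reach an admissible triple whose group $H''$ maps into the torsion subgroup of $H'/[H',H']$. This torsion subgroup is cyclic by Proposition~\ref{p73}, and $\theta(H'')=\theta(H')$ by minimality. Thus the finite $p$-group $\theta(H')$ has cyclic abelianization and is itself cyclic. Since $S\leqslant H'$ and $\Gamma$ is residually $p$-finite, $S$ is abelian.

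Write $S=E\times\ZZ^k$ with $E$ finite, so that $|E|\leqslant q$. A non-zero Laurent polynomial vanishes only on a null set of the torus. Hence the $S$-span of $z$ is the sum of those $E$-isotypic components of $\ell^2(Se)$ in which $z$ has a non-zero part. Each component has dimension $1/|E|$, and the span has dimension at most $1/q$. So $|E|=q$ and only one character $\varepsilon$ of $E$ occurs. Since $z$ is rational, $\varepsilon$ takes values in $\{\pm1\}$. Comparing dimensions, we get
\begin{equation}\label{e4}
V(O)=\{y\in\ell^2(O)\mid y(hge)=\varepsilon(g)y(he)\text{ for all }h\in H,\ g\in E\}.
\end{equation}
It remains to prove that $\varepsilon$ is trivial.

Call the sets $hEe$ \emph{blocks}. Let $\sigma$ be a simple cycle in $Y$. By \eqref{e4}, its edges from $O$ form a non-empty union of blocks. Choose distinct edges $e_1,e_2$ of $\sigma$ from one block, and an arc $\mu$ of $\sigma$ between them, so that $\mu$ has as few edges from $O$ as possible.

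We claim that $\mu$ has no such edges. Otherwise, let $f_1\in O$ lie on $\mu$. By minimality, $f_1$ belongs to a different block, and another edge $f_2$ of that block lies on the other arc between $e_1$ and $e_2$. Every cycle has equal absolute values at $e_1$ and $e_2$. Hence deleting these two edges splits $Y$ into exactly two components, and the same is true for $f_1,f_2$. Intersect a component of the first splitting with a component of the second. The two pairs alternate along $\sigma$, so exactly two edges leave this intersection: one of the $e_i$ and one of the $f_j$. Every cycle, and hence every element of $V(O)$, therefore has equal absolute values at these two edges. But by \eqref{e4} some element of $V(O)$ has the block of $e_1$ as its support. This proves the claim.

After a translation, $e_1=e$ and $e_2=ge$ with $1\ne g\in E$. If $\sigma$ traverses these edges in opposite directions, then $\mu$ joins some vertex $x$ to $gx$. The element $g$ of finite order then acts freely on a component of the forest $Y\setminus O$, which is impossible. So the directions agree and $\varepsilon(g)=1$. The $\langle g\rangle$-translates of the path made of $e$ and $\mu$ add up to a cycle whose support meets $O$ in $\langle g\rangle e$. By \eqref{e4} this set is a whole block. Thus $E=\langle g\rangle$ and $\varepsilon$ is trivial.
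\end{proof}

\section{Main theorem}\label{s8}

The next theorem recognizes a one-relator group with torsion from the dimension of its cycle space.

\begin{theorem}\label{t3}
Suppose that $\Gamma=F/M$ is a group of type $q$ with Cayley graph $X$, $M\ne1$, and $\dim_\Gamma\cZ(X)\leqslant1/q$. Then the following statements hold.

\textup{1.} There is a cyclically reduced word $v$ such that $M=\ncl{v^q}$, and every non-trivial element of $M$ has length at least $q|v|$.

\textup{2.} If $u$ is a cyclically reduced word, $u^q\in M$, and $|u|=|v|$, then $M=\ncl{u^q}$.
\end{theorem}

\begin{proof}
Since $M\ne1$, there is an orbit of edges $O$ such that $(\Gamma,X,O)$ is a triple. Take the edge $e$ and the subgroup $E$ given by Proposition~\ref{p74}, and call the sets $gEe$, $g\in\Gamma$, blocks. A simple cycle has non-zero projection to $O$. By Proposition~\ref{p72}, \emph{every simple cycle traverses all $q$ edges of some block in the same direction}.

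Let $\rho$ be a shortest path that begins by traversing $e$ forwards and ends at the initial vertex of $ge$ for some $g\in E\setminus\{1\}$. Let $v$ be its label and $k$ its length. After a translation and a possible reversal, a simple cycle has the form
\begin{equation}\label{e5}
e_1\mu_1e_2\mu_2\ldots e_q\mu_q,\qquad\{e_1,\ldots,e_q\}=Ee,
\end{equation}
with all the $e_i$ traversed forwards. Each path $e_i\mu_i$ has length at least $k$. So every simple cycle, and hence every non-trivial element of $M$, has length at least $qk$.

Let $s$ be the order of $g$. Then $v^s$ is a non-trivial element of $M$ written with $sk$ letters, and $s\leqslant q$. Hence $s=q$ and $v$ is cyclically reduced. The closed path
$$c=\rho\,(g\rho)\ldots(g^{q-1}\rho)$$
is labeled $v^q$ and traverses all the edges of $Ee$ forwards.

Attach a disc to $X$ along every translate of $c$. We must show that the resulting complex is simply connected. Let $\sigma$ be a shortest closed path that is not null-homotopic. It is a simple cycle, so we may write it as in \eqref{e5}. Let $c_i$ be the subpath of $c$ going forwards from the end of $e_i$ to the beginning of $e_{i+1}$, with indices taken modulo $q$. Its length is at most $(q-1)k-1$. On the other hand, $|\sigma|\geqslant|\mu_i|+1+(q-1)k$. So the closed path $\mu_ic_i^{-1}$ is shorter than $\sigma$ and is null-homotopic. Therefore $\sigma$ is homotopic to $e_1c_1\ldots e_qc_q$, which is a power of $c$. This contradiction proves Statement~1.

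In Statement 2, the path labeled $u^q$ has length $qk$ and so is a simple cycle. In its decomposition \eqref{e5}, every $e_i\mu_i$ has length exactly $k$. We may therefore take a translate of $e_1\mu_1$ as $\rho$. Its label is a cyclic permutation of $u^{\pm1}$, and the argument above gives $M=\ncl{u^q}$.
\end{proof}

\section{Large exponents. Proof of Theorem~\ref{t2}}\label{s9}

Assume the hypotheses of Statement 1 of Theorem~\ref{t2} and fix a prime $p$. Let $\Gamma$ and $X$ be as in Proposition~\ref{p41}. Put
$$\delta=\sum1/n_i,\qquad\eta=3\ell^2\delta<\frac1{8\ell}.$$
We do not assume that cells are simple cycles, so we count the traversals of edges with multiplicities. For a finite set $S$ of cells, let $Y_S$ be their union. The \emph{overlap} of $S$ is the number $\sum_{c\in S}|c|-|EY_S|$.

\begin{proposition}\label{p91}
Each edge of $X$ is traversed at most $\ell$ times by all the cells together. The overlap of a finite set $S$ of cells is at most $\eta\sum_{c\in S}|c|$.
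\end{proposition}

\begin{proof}
The element $w_i$ has order $n_i$ in $\Gamma$. So a traversal of a given edge is determined by the position of the corresponding letter in one of the words $w_i$. This proves the first claim.

Let $P$ be the projection onto $\cZ(X)$. By Proposition~\ref{p41}, $\langle Pe,e\rangle\leqslant\delta$ for every edge $e$. The cycles of $Y_S$ lie in $\cZ(X)$, so the first Betti number of $Y_S$ satisfies
$$b_1(Y_S)\leqslant\sum_{e\in EY_S}\langle Pe,e\rangle\leqslant\delta|EY_S|.$$

Two different traversals of an edge continue along the same edges for a total length less than $\ell$. Indeed, otherwise Proposition~\ref{p32} would show that some $w_i$ is a proper power, is conjugate to its inverse, or is conjugate to $w_j^{\pm1}$ with $j\ne i$.

The graph $Y_S$ has no vertices of valency $1$. Its components that are circles contribute nothing to the overlap, since two traversals of such a component would never separate. The vertices of valency at least $3$ cut the other components into at most $3b_1(Y_S)$ arcs. An arc traversed more than once has length less than $\ell$ and is traversed at most $\ell$ times. Hence the overlap is at most $3\ell^2b_1(Y_S)\leqslant\eta|EY_S|$.
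\end{proof}

For a square-summable function $u$ on the set of cells, put $\partial u=\sum u_cc$. This defines a bounded equivariant map to $\cZ(X)$, and its domain has dimension $\delta$.

\begin{proposition}\label{p92}
The map $\partial$ is an isomorphism onto $\cZ(X)$. For every simple cycle $\sigma$ in $X$, there is a cell $c$ such that more than $3|c|/4$ of its traversals are traversals of edges of $\sigma$.
\end{proposition}

\begin{proof}
Let $u\ne0$ and $I=\sum|c||u_c|^2$. List the cells with $u_c\ne0$ in order of non-increasing $|u_c|$, and order their traversals accordingly. Call the first traversal of each edge \emph{leading} and the other traversals \emph{trailing}. Let $b(c)$ be the number of trailing traversals of $c$. The sum of $b(c)$ over an initial segment of the list is the overlap of that segment. So Proposition~\ref{p91} and summation by parts give
$$\sum b(c)|u_c|^2\leqslant\eta I.$$

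If the leading traversal of an edge $e$ belongs to $c$, the Cauchy--Schwarz inequality gives
$$|u_c|^2\leqslant\ell\Big(|(\partial u)(e)|^2+\sum|u_{c'}|^2\Big),$$
where the sum is over the trailing traversals of $e$. Let $A$ be a set of edges, and let $a(c)$ be the number of traversals by $c$ of edges outside $A$. Summing over these edges and using $(\ell+1)\eta<1/4$, we get
\begin{equation}\label{e6}
\sum a(c)|u_c|^2<\ell\sum_{e\notin A}|(\partial u)(e)|^2+I/4.
\end{equation}

For $A=\varnothing$, this shows that $\partial$ is bounded below. Its image is therefore closed and has dimension $\delta$, so it equals $\cZ(X)$ by Proposition~\ref{p41}. Now write $\sigma=\partial u$ and let $A$ be the set of edges of $\sigma$. Then \eqref{e6} gives $a(c)<|c|/4$ for some $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t2}}]
1. We must show that $G=\Gamma$, that is, that $X$ becomes simply connected when discs are attached along the cells. Let $\sigma$ be a shortest closed path that is not null-homotopic. It is a simple cycle. Take the cell $c$ given by Proposition~\ref{p92}.

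The overlap of $\{c\}$ is at most $\eta|c|<|c|/8$. So more than $(3/4-2\eta)|c|>|c|/2$ edges of $\sigma$ are traversed exactly once by $c$. In particular, $|\sigma|>|c|/2$. The part of $c$ outside $\sigma$ consists of paths with endpoints on $\sigma$ and of total length less than $|c|/4$.

Let $\gamma$ be one of these paths. Its endpoints divide $\sigma$ into arcs $\alpha$ and $\alpha'$ with $|\alpha|\leqslant|\alpha'|$. Since $|\gamma|<|\sigma|/2\leqslant|\alpha'|$, the loop formed by $\alpha$ and $\gamma$ is shorter than $\sigma$ and is null-homotopic. If $|\alpha|>|\gamma|$, then the same holds for the loop formed by $\alpha'$ and $\gamma$, and $\sigma$ is null-homotopic. So $|\alpha|\leqslant|\gamma|$.

Replace each $\gamma$ in $c$ by the corresponding $\alpha$. This gives a null-homotopic closed path contained in $\sigma$. The inserted arcs cover fewer than $|c|/4$ edges, so the new path traverses some edge of $\sigma$ exactly once. It is therefore homotopic to $\sigma^{\pm1}$, a contradiction.

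2. Since $F$ is residually $p$-finite, it has a finite $p$-quotient $Q_0$ in which every $w_i$ has order greater than $24m\ell^3$. Let all the $n_i$ be powers of $p$ that are at least $|Q_0|$. Then $Q_0$ is a quotient of $G$. Let $\Gamma$ now be the largest residually $p$-finite quotient of $G$, and let $q_i$ be the order of $w_i$ in $\Gamma$. Then $\sum1/q_i<1/(24\ell^3)$. Apply Statement~1 to $G'=F/\ncl{w_1^{q_1},\ldots,w_m^{q_m}}$ and to a finite $p$-quotient of $\Gamma$ in which each $w_i$ has order $q_i$. It shows that $G'$ is residually $p$-finite, so $G'=\Gamma$. It remains to prove that $q_i=n_i$ for all $i$.

Let $Q$ be any finite $p$-quotient of $\Gamma$ in which each $w_i$ has order $q_i$. In the first homology group of its Cayley graph, let $C'$ be generated by the closed paths labeled $w_i^{q_i}$, and let $C$ be generated by those labeled $w_i^{n_i}$. Let $C_1$ be generated by the paths labeled $w_i^{q_i}$ with $q_i=n_i$. As in the proof of Proposition~\ref{p41}, every element of $C'/C$ lies in all subgroups of $p$-power index of a finitely generated abelian group. So $C'/C$ is finite of order prime to $p$.

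Since $C\leqslant C_1+pC'$, it follows that $C'=C_1+pC'$. Thus $C'$ and $C_1$ have the same rank, and this rank is at most $|Q|\sum_{q_i=n_i}1/q_i$. By Proposition~\ref{p92}, the span of the cells of $G'$ has dimension $\sum1/q_i$. Proposition~\ref{p34} now gives
$$\sum_i1/q_i\leqslant\sum_{q_i=n_i}1/q_i.$$
Hence $q_i=n_i$ for all $i$.
\end{proof}

\section{Proof of Theorem~\ref{t1} and Corollaries~\ref{c1} and~\ref{c2}}\label{s10}

\begin{proof}[Proof of Theorem~\textup{\ref{t1}}]
Let $\Gamma$ be the largest residually $p$-finite quotient of $G_q$. By Proposition~\ref{p61}, it is of type $q$ and $w$ has order $q$ in it. Apply Proposition~\ref{p41} with $G_q/U$ a finite $p$-group in which $w$ has order $q$. The group $\Gamma$ of that proposition is then our $\Gamma$, so its cycle space has dimension at most $1/q$. Theorem~\ref{t3} gives $\Gamma=F/\ncl{v^q}$ with $q|v|\leqslant|w^q|$, and it allows us to take $v=w$ if $|v|=|w|$. This proves Statement~1, and with it the implication $(\gamma)\Rightarrow(\beta)$.

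The implication $(\beta)\Rightarrow(\alpha)$ is obvious. The implications $(\alpha)\Rightarrow(\beta)$ and $(\beta)\Rightarrow(\gamma)$ are Propositions~\ref{p51} and~\ref{p52}.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{c1}}]
Condition $(\gamma)$ involves finitely many words $v$. For each of them, the solution of the word problem in $F/\ncl{v^q}$ decides whether $w^q=1\ne w^{q/p}$. This proves Statement~1.

Let $q\geqslant|w|$, and suppose that $w^q\in\ncl{v^q}$ for a cyclically reduced word $v$ with $|v|<|w|$. By Proposition~\ref{p31}, the words $w^q$ and $v^{\pm q}$ have a common subword of length at least
$$(q-1)|v|+1\geqslant|v|+|w|-1.$$
By Proposition~\ref{p32}, this subword has period $\gcd(|v|,|w|)<|w|$, so $w$ is a proper power. This contradiction shows that $(\gamma)$ holds, and Statement~2 follows. The last assertion follows because $(*)$ holds for $p>|w|$.
\end{proof}

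\begin{proof}[Proof of Corollary~\textup{\ref{c2}}]
By Proposition~\ref{p33}, $G_n$ has a normal subgroup $U$ such that $G_n/U\in\mathcal{FN}_{\mathfrak P}$ and $w$ has order $n$ in $G_n/U$. By Theorem~\ref{t2}, $U$ is residually $p$-finite for every prime $p$. The intersection of the $G_n$-conjugates of a normal subgroup of $p$-power index of $U$ again has $p$-power index in $U$. This gives Statement~1.

If $n$ is a power of $p$, then Statement~1 says that $G_n$ is residually $p$-finite. Together with Proposition~\ref{p51}, this gives Statement~2.
\end{proof}

\end{document}
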